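# When does norm-preserving extension force a retraction?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler and McCarthy proved that a relatively polynomially convex subset of the bidisc with the norm-preserving extension property is a holomorphic retract. We show that this fails in the tridisc: every bounded holomorphic function on the surface $x+y+z=xy+yz+zx$ extends with the same norm. We prove that, up to automorphism, this is the only exception in the tridisc. In contrast, we prove that in strongly linearly convex domains with $C^3$ boundary the extension property forces a retraction in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb C^d$ be a bounded domain and $V\subset\Omega$ a nonempty set. We write $\mathbb D$, $\mathbb T$, $\mathbb H$ for the unit disc, the unit circle and the upper half-plane.

- $V$ has the *extension property* if every bounded holomorphic function on $V$ extends holomorphically to $\Omega$ with the same supremum norm. It has the *polynomial extension property* if this holds for restrictions of polynomials.
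- $V$ is a *retract* if some holomorphic $R:\Omega\to V$ is the identity on $V$.
- $V$ is *relatively polynomially convex* if $\overline V$ is polynomially convex and $\overline V\cap\Omega=V$.
- A *geodesic* is a holomorphic map $\mathbb D\to\Omega$ with a holomorphic left inverse. $V$ is *totally geodesic* if any two of its points lie on a geodesic contained in $V$.
- A subvariety $V$ is a *Carathéodory set* if its Carathéodory distance is the restriction of that of $\Omega$.

Retracts have the extension property. The basic question of the subject, which goes back to Rudin [Ru, §7.5], is for which domains the converse holds.

### Previous results

For relatively polynomially convex sets, the converse holds in the bidisc (Agler and McCarthy [AM03]). Kosiński and McCarthy [KM19] proved it for balls, and for strictly convex and $C^3$ strongly linearly convex domains **in $\mathbb C^2$**. For strongly linearly convex domains of higher dimension they showed that $V$ is a totally geodesic submanifold, but obtained no retraction. The converse fails in the symmetrized bidisc [ALY], and in domains constructed to fit a given variety [AKM].

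In the tridisc the converse was known for algebraic sets with a linear extension operator [GHW], and for curves that are algebraic or have polynomially convex projections [KM20]; see also [Ma19]. Kosiński and Zwonek [KZ] found that
$$\mathcal K=\{(x,y,z)\in\mathbb D^3:\ x+y+z=xy+yz+zx\}$$
is a Carathéodory set but not a retract. Kosiński and McCarthy [KM26a] proved that, up to automorphism, it is the only such algebraic set in $\mathbb D^3$. They asked whether $\mathcal K$ has the extension property, and whether the extensions can be taken in the *Schur–Agler class*. This is the class of holomorphic $F$ with $\|F(T)\|\le1$ for all tuples $T$ of commuting strict contractions.

In [KM26b] they generalize $\mathcal K$ to the *Roman surfaces*, and again leave the extension property open. A Roman surface is the set of points of $\mathbb D^N$ of the form $(x,y,\alpha_3(x,y),\dots,\alpha_N(x,y))$, where
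$$\alpha_j=\tau_j\frac{A_jx+B_jy+xy}{1+\bar B_jx+\bar A_jy},\qquad A_j+B_j\omega=\eta,\qquad \tau_j,\omega,\eta\in\mathbb T,\tag{1}$$
and $1,|A_j|,|B_j|$ are the sides of a triangle. The surface $\mathcal K$ is the case $N=3$, $\tau_3=1$, $A_3=B_3=-1$, $\omega=\bar\eta=e^{2\pi i/3}$.

### New results

**Theorem A.** *Every scalar or matrix-valued holomorphic function of norm at most $1$ on a Roman surface in $\mathbb D^N$ is the restriction of a Schur–Agler function on $\mathbb D^N$. In particular, $\mathcal K$ is a smooth, relatively polynomially convex surface that has the extension property and is not a retract.*

This answers both questions of [KM26a]. The sets $\mathcal K\times\{0\}$ show that the Agler–McCarthy theorem fails in $\mathbb D^N$ for every $N\ge3$. The next theorem is its correct form in the tridisc. It does not assume algebraicity.

**Theorem B.** *A relatively polynomially convex set $V\subset\mathbb D^3$ has the polynomial extension property if and only if it is a retract or the image of $\mathcal K$ under an automorphism of $\mathbb D^3$.*

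The last theorem removes the restriction on the dimension from the result of [KM19] on strongly linearly convex domains.

**Theorem C.** *Let $\Omega\subset\mathbb C^d$, $d\ge2$, be a bounded strongly linearly convex domain with $C^3$ boundary. A nonempty relatively closed subset of $\Omega$ is totally geodesic if and only if it is a retract. Consequently, a relatively polynomially convex subset has the polynomial extension property if and only if it is a retract.*

## 2. Proof of Theorem A

We prove a more general statement.

**Theorem 2.1.** *Let $\ell_j,m_j$ $(1\le j\le N)$ be linear forms on $\mathbb C^3$ with real coefficients, and suppose that*
$$G=\{[v]\in\mathbb{CP}^2:\ \operatorname{Im}\big(\ell_j(v)\overline{m_j(v)}\big)>0\ \text{ for all } j\}$$
*is nonempty. Put $z_j=(\ell_j-im_j)/(\ell_j+im_j):G\to\mathbb D$. Then every holomorphic $f:G\to M_n(\mathbb C)$ with $\|f\|\le1$ equals $F(z_1,\dots,z_N)$ for some Schur–Agler function $F$.*

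Steps 2 and 5 below are Agler's method [Ag]. Steps 3 and 4 reduce the problem to one variable by passing to a determinantal curve. They are inspired by Livšic's discriminant curves [LKMV] and by the distinguished varieties of [AM05].

*Proof.* **Step 1: coordinates.** Write $(\ell\wedge m)(v,v')=\ell(v)m(v')-m(v)\ell(v')$. The real alternating form $\sum_j\ell_j\wedge m_j$ is nonzero because $G\neq\emptyset$. In three variables every alternating form is decomposable. So there is a basis $X,Y,Z$ of real linear forms with $\sum_j\ell_j\wedge m_j=X\wedge Z$.

On $G$ we have $\operatorname{Im}(X\bar Z)>0$. Hence $w=(\lambda,\mu)=(X/Z,Y/Z)$ are coordinates on $G$, with $\lambda\in\mathbb H$. Represent points by vectors with $Z=1$, and expand $\ell_j\wedge m_j$ in the basis $X\wedge Z$, $Y\wedge Z$, $X\wedge Y$:
$$\Delta_j(w,w'):=\frac{(\ell_j\wedge m_j)(v,\bar v')}{2i}
=a_j\frac{\lambda-\bar\lambda'}{2i}+b_j\frac{\mu-\bar\mu'}{2i}+c_j\frac{\lambda\bar\mu'-\mu\bar\lambda'}{2i}.$$
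Here $a_j,b_j,c_j$ are real, and $\sum_j\Delta_j=(\lambda-\bar\lambda')/2i$. Direct computation gives
$$4\Delta_j(w,w')=(\ell_j+im_j)(v)\,\overline{(\ell_j+im_j)(v')}\,\big(1-z_j(w)\overline{z_j(w')}\big).\tag{2}$$
If $\mu=s\lambda+t$ with $s,t$ real, then $\Delta_j(w,w)=(a_j+b_js+c_jt)\operatorname{Im}\lambda$. Therefore
$$G=\{(\lambda,s\lambda+t):\ \lambda\in\mathbb H,\ s,t\in\mathbb R,\ a_j+b_js+c_jt>0\text{ for all }j\}.\tag{3}$$

**Step 2: separation.** Take finitely many points $w_p=(\lambda_p,\mu_p)\in G$, with repetitions allowed, and vectors $h_p\in\mathbb C^n$. Put
$$M_{pq}=\langle h_p,h_q\rangle-\langle f(w_p)h_p,f(w_q)h_q\rangle .$$
We claim that there are positive semidefinite matrices $\Gamma^j$ with
$$M_{pq}=\sum_j\Delta_j(w_p,w_q)\Gamma^j_{pq}.\tag{4}$$
The matrices of this form make up a convex cone, which is closed because $\Delta_j(w_p,w_p)>0$. If (4) fails, there is therefore a Hermitian matrix $k$ such that
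$$\sum_{p,q}k_{pq}M_{pq}<0\tag{5}$$
and every matrix $[k_{pq}\Delta_j(w_p,w_q)]$ is positive semidefinite. Adding a small positive multiple of the identity to $k$, we may assume that these matrices are positive definite.

**Step 3: a Hermitian pencil.** Their sum is positive definite too. So we can define a Hilbert space $E$ with basis $(e_p)$, and Hermitian operators $S,T$ on $E$, by
$$\langle e_p,e_q\rangle=k_{pq}\frac{\lambda_p-\bar\lambda_q}{2i},\quad
\langle Se_p,e_q\rangle=k_{pq}\frac{\mu_p-\bar\mu_q}{2i},\quad
\langle Te_p,e_q\rangle=k_{pq}\frac{\lambda_p\bar\mu_q-\mu_p\bar\lambda_q}{2i}.$$
Each operator $a_jI+b_jS+c_jT$ is positive definite. The identity
$$\lambda_p(\mu_p-\bar\mu_q)+(\lambda_p\bar\mu_q-\mu_p\bar\lambda_q)=\mu_p(\lambda_p-\bar\lambda_q)$$
gives
$$(\lambda_pS+T)e_p=\mu_pe_p.\tag{6}$$
Now let $\lambda\in\mathbb H$, and let $\mu$ be any eigenvalue of $\lambda S+T$, with unit eigenvector $e$. Then $\mu=\langle Se,e\rangle\lambda+\langle Te,e\rangle$, so $(\lambda,\mu)\in G$ by (3).

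**Step 4: one variable.** We can thus define a holomorphic function on $\mathbb H$, whose values are operators on $\mathbb C^n\otimes E$, by
$$\Psi(\lambda)=\frac1{2\pi i}\oint f(\lambda,\mu)\otimes(\mu-\lambda S-T)^{-1}\,d\mu .$$
The integral is over small circles around the eigenvalues. We show that $\|\Psi\|\le1$.

Let $x\in\mathbb R$. By Rellich's theorem [Ka, Ch. II, §6.1], for complex $\lambda$ near $x$ there is a spectral decomposition $\lambda S+T=\sum_\nu\sigma_\nu(\lambda)\Pi_\nu(\lambda)$ with holomorphic eigenvalues and idempotents. The $\Pi_\nu(x)$ are mutually orthogonal projections with sum $I$. For $\lambda\in\mathbb H$ near $x$ we get
$$\Psi(\lambda)=\sum_\nu f(\lambda,\sigma_\nu(\lambda))\otimes\Pi_\nu(\lambda),\qquad
\|\Psi(\lambda)\|\le1+\sum_\nu\|\Pi_\nu(\lambda)-\Pi_\nu(x)\|.$$
So $\limsup_{\lambda\to x}\|\Psi(\lambda)\|\le1$. The same holds at $\infty$, by Rellich's theorem for $S+\lambda^{-1}T$. The maximum principle gives $\|\Psi\|\le1$.

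By (6), the vectors $\xi_p=h_p\otimes e_p$ satisfy $\Psi(\lambda_p)\xi_p=f(w_p)h_p\otimes e_p$. The classical Pick inequality for $\Psi$ now gives
$$0\le\sum_{p,q}\frac{\langle\xi_p,\xi_q\rangle-\langle\Psi(\lambda_p)\xi_p,\Psi(\lambda_q)\xi_q\rangle}{(\lambda_p-\bar\lambda_q)/2i}=\sum_{p,q}k_{pq}M_{pq}.$$
This contradicts (5), and proves (4).

**Step 5: realization.** Let $Q\subset G$ be finite. Let $(w_p,h_p)$ run through all pairs consisting of a point of $Q$ and a standard basis vector. By (2) and (4), there are vectors $g_{jp}$ in finite-dimensional Hilbert spaces $H_j$ with
$$M_{pq}=\sum_j\big(1-z_j(w_p)\overline{z_j(w_q)}\big)\langle g_{jp},g_{jq}\rangle.$$
So the assignment $h_p\oplus(z_j(w_p)g_{jp})_j\mapsto f(w_p)h_p\oplus(g_{jp})_j$ preserves inner products. It extends to a unitary $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ on $\mathbb C^n\oplus\bigoplus H_j$. With $\mathbf z=\bigoplus z_jI_{H_j}$, the function
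$$F_Q(z)=A+B\mathbf z(I-D\mathbf z)^{-1}C$$
is in the Schur–Agler class [Ag], and $F_Q(z(w))=f(w)$ for $w\in Q$. Let $Q$ increase to a dense subset of $G$ and apply Montel's theorem. The Schur–Agler class is closed under locally uniform limits, so a limit function is the required $F$. ∎

*Proof of Theorem A.* By (1), all the denominators $D_j=1+\bar B_jx+\bar A_jy$ vanish at $(x_0,y_0)=(-\eta\bar\omega,-\eta)\in\mathbb T^2$. Substitute
$$x=x_0\frac{a-i}{a+i},\qquad y=y_0\frac{b-i}{b+i}.$$
The coefficient of $ab$ in $(a+i)(b+i)D_j$ is $D_j(x_0,y_0)=0$. So this polynomial equals $\ell_j+im_j$, where $\ell_j,m_j$ are real affine functions of $(a,b)$. On $\mathbb T^2$ we have $A_jx+B_jy+xy=xy\overline{D_j}$, and hence
$$(a+i)(b+i)(A_jx+B_jy+xy)=x_0y_0(\ell_j-im_j).$$
Put $(\ell_1,m_1)=(a,1)$ and $(\ell_2,m_2)=(b,1)$, and homogenize. Up to rotations of the coordinates, the Roman surface is then $(z_1,\dots,z_N)(G)$. Theorem 2.1 gives the extension statement.

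It remains to check the other properties of $\mathcal K$. Let $\epsilon=e^{i\pi/3}$. The map $x\mapsto(\epsilon-x)/(1-\epsilon x)$ sends $\mathbb D$ onto $\mathbb H$. Applied in each coordinate, it sends $\mathcal K$ onto
$$\{(a,b,c)\in\mathbb H^3:\ abc=-1\}.$$
Taking logarithms identifies this with the tube over a triangle, so $\mathcal K$ is a connected manifold.

In these coordinates, a solution of the equation in the closed tridisc is of one of three kinds: the arguments sum to $\pi$; or one coordinate is $0$ and another is $\infty$; or all coordinates are negative. Points of the first two kinds lie in $\overline{\mathcal K}$. Points of the third kind lie in $\mathbb T^3$. They are peak points of the closed tridisc, so taking the polynomial hull cannot add them. Thus $\overline{\mathcal K}$ is polynomially convex.

The derivative at $0$ of a retraction onto $\mathcal K$ would be a norm-one projection of $\ell^\infty_3$ onto $\{x+y+z=0\}$. Averaging over permutations would show that the orthogonal projection has norm one. But that projection sends $(1,-1,-1)$ to $(\frac43,-\frac23,-\frac23)$. ∎

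As anticipated in [KM26a], Theorem A gives a version of Andô's theorem for triples.

**Corollary 2.2.** *Let $T_1,T_2,T_3$ be commuting contractions with spectral radii less than $1$ and $T_1+T_2+T_3=T_1T_2+T_2T_3+T_3T_1$. Then $\|p(T)\|\le\sup_{\mathcal K}\|p\|$ for every matrix polynomial $p$.*

*Proof.* Suppose $\sup_{\mathcal K}\|p\|\le1$, and let $F$ be a Schur–Agler extension of $p|_{\mathcal K}$. The defining polynomial of $\mathcal K$ has nonzero gradient on $\mathcal K$, so it divides $p-F$ on $\mathbb D^3$. Hence $p(T)=F(T)=\lim_{r\uparrow1}F(rT)$ is a contraction. ∎

## 3. Proof of Theorem B

Sufficiency follows from Theorem A. For necessity, let $V$ be relatively polynomially convex with the polynomial extension property. Both hypotheses are invariant under automorphisms of $\mathbb D^3$, by the density of polynomials in the tridisc algebra and Montel's theorem. We use three published results.

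1. $V$ is an analytic subvariety [KM19, §4].
2. If $\dim V=2$ and $V$ is not a retract, then for each of the three pairs of coordinates, $V$ is the graph of a holomorphic function on a domain in $\mathbb D^2$ [KM20, Theorem 6.1].
3. If $|b_1|,|b_2|,|b_3|$ are the sides of a nondegenerate triangle, then
$$\mathcal K_b=\{b_1x+b_2y+b_3z=\bar b_1yz+\bar b_2xz+\bar b_3xy\}\cap\mathbb D^3$$
is an automorphic image of $\mathcal K$ [Ma23].

A coordinate is *dominant* for a pair of points, or for a tangent vector, if it realizes the largest of the coordinatewise Poincaré distances, or lengths. A *Möbius disc* is a set $\{(\zeta,g(\zeta),h(\zeta)):\zeta\in\mathbb D\}$ with $g,h\in\operatorname{Aut}\mathbb D$. The next lemma refines the balanced-disc argument of [AM03].

**Lemma 3.1.**

(a) *Let $\lambda\ne\mu$ be points of $V$, and let $J$ be the set of dominant coordinates. Normalize so that $\lambda=0$ and $\mu_j=t>0$ for $j\in J$. Then $0$ is not isolated in $V\cap\{z_j=z_k\text{ for all }j,k\in J\}$.*

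(b) *If all three coordinates are dominant for a nonzero tangent vector at a regular point of $V$, then the Möbius disc tangent to that vector lies in $V$.*

*Proof.* (a) For polynomials $p$ put $\Lambda(p)=\big(p(\mu)-(1-t^2)p(0)\big)/t$. Let $F$ be a norm-preserving extension of $p|_V$, and put $g(\zeta)=F(\zeta\mu/t)$. Then $\Lambda(p)$ is the Poisson integral of $\bar\zeta g(\zeta)$, evaluated at $t$. So $|\Lambda(p)|\le\sup_V|p|$, and $\Lambda$ is represented by a measure of norm at most $1$ on $\overline V$. Since $\Lambda(z_j)=1$ for $j\in J$, this measure is supported on
$$Y=\overline V\cap\{z_j=z_k\in\mathbb T\text{ for all }j,k\in J\}.$$
Applying $\Lambda$ to $(t-z_j)p^n$, with $j\in J$, gives $(1-t^2)|p(0)|^n\le2\sup_Y|p|^n$. Hence $0$ lies in the polynomial hull $\widehat Y$. Since $0\notin Y$, the Oka–Weil theorem shows that $0$ is not isolated in $\widehat Y$. As $\widehat Y\subset\overline V\cap\{z_j=z_k,\ j,k\in J\}$, this proves (a).

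(b) Normalize the point to $0$ and the vector to $(1,1,1)$. Repeat the argument with $\Lambda(p)=dp_0(1,1,1)$, using Cauchy's estimate and $\Lambda(z_1p^n)=p(0)^n$. Again $0\in\widehat Y$, where now $Y$ lies in the diagonal circle. Proper closed subsets of that circle are polynomially convex, so $Y$ is the whole circle. Its hull is the closed diagonal disc. ∎

If $\dim V=0$, then $V$ is a point by Lemma 3.1(a). If $\dim V=3$, then $V=\mathbb D^3$.

**Dimension one.** Let $C$ be a one-dimensional irreducible component of $V$, and let $\mu\in V$. Call indices $j,k$ equivalent if $z_k=g(z_j)$ on $C\cup\{\mu\}$ for some $g\in\operatorname{Aut}\mathbb D$. The set $C^\circ$ of regular points of $V$ in $C\setminus\{\mu\}$ is connected and dense in $C$.

For $\lambda\in C^\circ$, Lemma 3.1(a) and the identity theorem show that the dominant coordinates of $(\lambda,\mu)$ form exactly one equivalence class. A non-dominant coordinate stays non-dominant when $\lambda$ moves slightly. So this class is locally constant, and hence constant. By continuity, one coordinate $j$ is dominant for $(\lambda,\mu)$ for all $\lambda\in C$.

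It follows that $z_j:C\to\mathbb D$ is proper, hence a finite branched covering, and that its fibre over $\mu_j$ is $\{\mu\}$. In particular $\mu\in C$, so $V=C$. Some $j$ occurs for uncountably many $\mu$, and for that $j$ the covering has one sheet. Thus $V$ is a holomorphic graph over $\mathbb D$, and so a retract.

**Dimension two.** Suppose $V$ is not a retract. By fact 2, it is a connected manifold, it is a graph $z_3=\kappa(z_1,z_2)$ over a domain $U$, and its conormal $(n_1,n_2,n_3)$ never has a zero entry. Put $N_j=|n_j|(1-|z_j|^2)$. Call a point *triangular* if $N_1,N_2,N_3$ satisfy the strict triangle inequalities.

Suppose no point is triangular. Then the three disjoint closed sets $\{N_i\ge N_j+N_k\}$ cover $V$. After permuting coordinates, $N_3\ge N_1+N_2$ everywhere. So $\kappa$ does not increase Kobayashi lengths, measured in $\mathbb D^2$ and $\mathbb D$. Along any segment in $U$ that ends at a point of $\mathbb D^2$, it therefore has a limit in $\mathbb D$. Since $V$ is closed, the endpoint lies in $U$. Hence $U=\mathbb D^2$ and $V$ is a retract, a contradiction.

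So let $P$ be a triangular point. A triangle with given sides has two orientations. Hence at each point near $P$ there are exactly two tangent lines for which all coordinates are dominant, and they depend smoothly on the point. Lemma 3.1(b) gives two smooth families of Möbius discs in $V$, transverse to each other near $P$.

Pass to coordinates $(a,b,c)\in\mathbb H^3$ in which $P=(i,i,i)$ and the disc of the first family through $P$ is the diagonal. We still write $V$ as $c=\kappa(a,b)$. For $w$ near $i$, let $(\zeta,g_w(\zeta),h_w(\zeta))$ be the disc of the first family through $(i,w,\kappa(i,w))$. Here $g_w,h_w\in PSL_2(\mathbb R)$.

Differentiate $h_w(\zeta)=\kappa(\zeta,g_w(\zeta))$ with respect to $\operatorname{Re}w$ and $\operatorname{Im}w$ at $w=i$. We obtain real polynomials $\beta_1,\beta_2,\gamma_1,\gamma_2$ of degree at most $2$ with
$$\gamma_k(\zeta)=\kappa_b(\zeta,\zeta)\beta_k(\zeta),\qquad\beta_1(i)=1,\quad\beta_2(i)=i.$$
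Write $\kappa_b(\zeta,\zeta)=n(\zeta)/m(\zeta)$ with $m,n$ coprime real polynomials. Then $\beta_k=mr_k$ and $\gamma_k=nr_k$, where the real polynomials $r_1,r_2$ are linearly independent. One of them is nonconstant, so $m$ and $n$ have degree at most $1$. Thus
$$H(a,b,c)=m(b)(c-a)-n(c)(b-a)$$
is real and affine in each variable. It vanishes on the diagonal. Along the diagonal $\kappa_a+\kappa_b=1$, so there $dH=m\,(dc-da)-n\,(db-da)$ is a nonzero conormal of $V$.

For $\zeta_0$ near $i$, restrict $H$ to the disc of the *second* family through $(\zeta_0,\zeta_0,\zeta_0)$, and clear denominators. The result is a real polynomial of degree at most $3$. It has a double zero at $\zeta_0$, hence also at $\bar\zeta_0$, so it vanishes identically. Thus $H|_V$ vanishes on the diagonal and on a transverse curve through each point of the diagonal near $P$. The singular points of an analytic curve are isolated, so $H\equiv0$ on $V$.

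Finally substitute $a=i(1+x)/(1-x)$, and likewise for $b$ and $c$. The polynomial $\widetilde H=(1-x)(1-y)(1-z)H$ is affine in each variable and vanishes at $0$. On $\mathbb T^3$ it satisfies $xyz\overline{\widetilde H}=-\widetilde H$. So its zero set is some $\mathcal K_b$, and fact 3 applies because $P$ is triangular. Since $V$ is open and closed in the connected surface $\mathcal K_b$, we have $V=\mathcal K_b$. ∎

## 4. Proof of Theorem C

The idea is to lift the geodesics in $V$ to the cotangent bundle by Lempert's dual maps. A dimension count on the boundary shows that the lifts sweep out a complex manifold. This yields holomorphically varying projections onto the tangent spaces of $V$, whose kernels are the fibres of a retraction.

### 4.1 Lempert's theory

Let $r$ be a $C^3$ defining function for $\Omega$. Write $r_z=(\partial r/\partial z_j)_j$ and $u\bullet v=\sum u_jv_j$. Strong linear convexity means that on $\partial\Omega$
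$$\sum r_{j\bar k}u_j\bar u_k>\Big|\sum r_{jk}u_ju_k\Big|\qquad\text{whenever }u\ne0\text{ and }r_z\bullet u=0.\tag{7}$$
Let $\mathcal A$ be the Banach space of holomorphic maps $\mathbb D\to\mathbb C^{2d}$ that are of class $C^{1/2}$ on $\overline{\mathbb D}$. Call $(\varphi,\psi)\in\mathcal A$ a *lifted geodesic* if:

- $\varphi(\mathbb D)\subset\Omega$ and $\varphi(\mathbb T)\subset\partial\Omega$;
- $\psi(\zeta)=\zeta p(\zeta)r_z(\varphi(\zeta))$ on $\mathbb T$, with $p>0$;
- $(x-\varphi)\bullet\psi$ has winding number $1$ on $\mathbb T$ for some, equivalently every, $x\in\Omega$.

We use the following standard facts ([L81], [L84]; see also [KW]).

**(L1)** Each complex tangent hyperplane meets $\overline\Omega$ only at its point of tangency.

**(L2)** The geodesics are exactly the first components of the lifted geodesics. Up to $\operatorname{Aut}\mathbb D$, there is exactly one geodesic through two given points, and exactly one through a given point in a given direction.

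**(L3)** Lifted geodesics are $C^1$ on $\overline{\mathbb D}$.

For $x\in\Omega$, the function $(x-\varphi)\bullet\psi$ has exactly one zero $F(x)$ in $\mathbb D$, and this zero is simple. The map $F$ is a holomorphic left inverse of $\varphi$.

The function $\psi\bullet\varphi'$ is real and nonnegative on $\mathbb T$, so it is a constant $c$. The zero for $x=\varphi(0)$ is simple, so $c>0$. Thus $\varphi$ and $c$ determine $\psi$. Implicit differentiation gives $dF_{\varphi(0)}=\psi(0)/c$. If $g\in\operatorname{Aut}\mathbb D$, then $(\varphi\circ g,(\psi\circ g)/g')$ is again a lifted geodesic.

Let $\mathcal M$ be the set of lifted geodesics. With $c=\psi(0)\bullet\varphi'(0)$, put
$$\operatorname{ev}(\varphi,\psi)=(\varphi(0),\psi(0)),\qquad\operatorname{dir}(\varphi,\psi)=(\varphi(0),c\,\varphi'(0)).$$
By (L2), $\operatorname{dir}$ is a bijection of $\mathcal M$ onto $\Omega\times(\mathbb C^d\setminus0)$. We need Lempert's dependence on parameters in the following form, which we prove for completeness.

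**Lemma 4.1.** *$\mathcal M$ is a $C^1$ submanifold of $\mathcal A$ of real dimension $4d$. The map $\operatorname{dir}$ is a $C^1$ diffeomorphism, and $\operatorname{ev}$ is an immersion.*

*Proof.* The boundary conditions say that on $\mathbb T$ the map $(\varphi,\bar\zeta\psi)$ takes values in
$$\mathcal N=\{(x,p\,r_z(x)):\ x\in\partial\Omega,\ p>0\}.$$
This manifold is cut out by the $C^2$ submersion $\varrho(x,\xi)=\xi/|\xi|-(1+r(x))\,r_z(x)/|r_z(x)|$. Since $\varrho$ is $C^2$, the map $(\varphi,\psi)\mapsto\varrho(\varphi,\bar\zeta\psi)\in C^{1/2}(\mathbb T,\mathbb R^{2d})$ is $C^1$ near each point of $\mathcal M$.

Its derivative is a linear Riemann–Hilbert operator. The kernel $\mathcal J$ consists of the $(u,\eta)\in\mathcal A$ whose boundary values lie in the real $2d$-dimensional spaces
$$L_\zeta=\{(u,\eta):\ \operatorname{Re}(r_z\bullet u)=0,\ \ \bar\zeta\eta\in p\,(r_{zz}u+r_{z\bar z}\bar u)+\mathbb R\,r_z\}.$$
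By (7),
$$(u,\eta)\in L_\zeta,\quad\psi(\zeta)\bullet u=0,\quad u\ne0\quad\Longrightarrow\quad\operatorname{Re}(\bar\zeta\,\eta\bullet u)>0.\tag{8}$$
If $(u,\eta)$ and $(iu,i\eta)$ both lie in $L_\zeta$, then (8) gives $u=0$, and then $\eta=0$. So $L_\zeta$ is totally real.

The form $\operatorname{Re}(\xi\bullet dx)$ vanishes on $\mathcal N$. Hence the symplectic form $\eta\bullet\tilde u-\tilde\eta\bullet u$ takes values in $i\zeta\mathbb R$ on $L_\zeta$. Taking Pfaffians, the determinant of a real basis of $L_\zeta$ lies in $(i\zeta)^d\mathbb R$. So the loop $L_\zeta$ has Maslov index $2d$. A totally real Riemann–Hilbert problem on the disc is Fredholm, with index equal to the number of complex unknowns plus the Maslov index (see [Gl]). Our operator therefore has index $4d$.

We show that $d\operatorname{ev}$ and $d\operatorname{dir}$ are injective on $\mathcal J$. Let $(u,\eta)\in\mathcal J$ be annihilated by one of them, so that $u(0)=0$. The function $\psi\bullet u/\zeta$ is holomorphic, and purely imaginary on $\mathbb T$. So it equals $isc$ for some $s\in\mathbb R$.

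Differentiating the boundary condition along $\mathbb T$, which (L3) permits, shows that $(i\zeta\varphi',\,i\zeta\psi'-i\psi)$ has boundary values in $L_\zeta$. Hence so does
$$(u_1,\eta_1)=(u,\eta)-s\,(i\zeta\varphi',\,i\zeta\psi'-i\psi).$$
We have $u_1(0)=0$ and $\psi\bullet u_1\equiv0$, so $\psi(0)\bullet u_1'(0)=0$.

If $d\operatorname{ev}(u,\eta)=0$, then $\eta_1(0)=is\psi(0)$. If $d\operatorname{dir}(u,\eta)=0$, then $u_1'(0)\in\mathbb C\varphi'(0)$, which forces $u_1'(0)=0$. In both cases $\eta_1(0)\bullet u_1'(0)=0$. This number is the mean of $\bar\zeta\,\eta_1\bullet u_1$ over $\mathbb T$, so (8) gives $u_1\equiv0$.

Then $\eta_1=t\psi$ on $\mathbb T$ with $t$ real-valued. Since $tc=\eta_1\bullet\varphi'$ extends holomorphically, $t$ is constant. We now compute
$$d\operatorname{ev}(u,\eta)=\big(0,(t-is)\psi(0)\big),\qquad d\operatorname{dir}(u,\eta)=\big(0,(t+is)c\,\varphi'(0)\big).$$
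So $s=t=0$, and $(u,\eta)=0$.

It follows that $\dim\mathcal J\le4d$. The index is $4d$, so the operator is surjective and $\dim\mathcal J=4d$. By the implicit function theorem, the nearby solutions of the boundary condition form a $C^1$ manifold with tangent space $\mathcal J$.

These solutions belong to $\mathcal M$. The winding number is stable under perturbation. The inclusion $\varphi(\mathbb D)\subset\Omega$ follows from the maximum principle, because the strongly pseudoconvex domain $\Omega$ has a defining function that is plurisubharmonic near $\overline\Omega$. Finally, $\operatorname{ev}$ and $\operatorname{dir}$ are local diffeomorphisms on $\mathcal M$, and $\operatorname{dir}$ is bijective. ∎

Write $(\varphi_{z,v},\psi_{z,v})=\operatorname{dir}^{-1}(z,v)$, and let $c(z,v)$ be the corresponding constant. Multiplying $v$ by a positive number leaves $\varphi_{z,v}$ unchanged and multiplies $\psi_{z,v}$ and $c(z,v)$ by that number.

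From now on $V$ is relatively closed, totally geodesic, and not a single point.

**Lemma 4.2.** *$V$ is a connected complex submanifold. For $z\in V$ and $v\neq0$, the geodesic $\varphi_{z,v}$ lies in $V$ if and only if $v\in T_zV$.*

*Proof.* For $a\in V$ let $C_a=\{0\}\cup\{v:\varphi_{a,v}(\mathbb D)\subset V\}$. This set is invariant under complex scalars.

It contains every limit $v$ of unit secants $(y_n-x_n)/|y_n-x_n|$ with $x_n,y_n\to a$ in $V$. Indeed, write $y_n=\varphi_{x_n,v_n}(t_n)$ with $|v_n|=1$ and $t_n>0$. Then $t_n\to0$. Along a subsequence $v_n\to v'$, and the geodesics converge uniformly to $\varphi_{a,v'}$, which therefore lies in $V$. Since $(y_n-x_n)/t_n\to\varphi_{a,v'}'(0)$, we have $v'=v$.

Applying this to secants joining two geodesics through $a$ shows that $C_a$ is closed under differences. So it is a complex subspace.

The map $v\mapsto\varphi_{a,v}(c(a,v))$, with $0\mapsto a$, is a continuous bijection of $\{c(a,\cdot)<1\}$ onto $\Omega$. By invariance of domain it is a homeomorphism. Under it, the points of $C_a$ correspond to the points of $V$. So $V$ is a connected topological manifold, and $m=\dim_{\mathbb C}C_a$ does not depend on $a$.

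Let $\pi$ be the orthogonal projection onto $C_a$. By the secant property, $|x-y|\le2|\pi(x-y)|$ for $x,y\in V$ near $a$. So near $a$ the set $V$ is the graph of a Lipschitz map on an open subset of $C_a$. At each nearby $b\in V$, the space $C_b$ projects isomorphically onto $C_a$ and contains all limiting secants at $b$. The map is therefore complex differentiable at $\pi(b)$, and $T_bV=C_b$. ∎

### 4.2 A holomorphic field of projections

**Proposition 4.3.** *There are linear projections $P(z):\mathbb C^d\to T_zV$, holomorphic in $z\in V$, such that*
$$\psi(\zeta)\bullet P(\varphi(\zeta))w=\psi(\zeta)\bullet w\qquad(\zeta\in\mathbb D,\ w\in\mathbb C^d)\tag{9}$$
*for every lifted geodesic with $\varphi(\mathbb D)\subset V$.*

*Proof.* Let $m=\dim V$. These lifted geodesics form the $C^1$ manifold $\mathcal M_V=\operatorname{dir}^{-1}(TV\setminus0)$, of real dimension $4m$.

*The lifts form a complex manifold.* Fix $a\in V$. The set
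$$\{\varphi_{a,v}(t):\ v\in T_aV,\ |v|=1,\ 0\le t\le1\}$$
is compact and contains $V$. Hence $\overline V\cap\partial\Omega$ lies in the image of the sphere $S^{2m-1}$ under the $C^1$ map $v\mapsto\varphi_{a,v}(1)$. For $\zeta\in\mathbb T$, evaluation at $\zeta$ maps $\mathcal M_V$ into
$$\{(x,\zeta p\,r_z(x)):\ x\in\overline V\cap\partial\Omega,\ p>0\}.$$
This set has Hausdorff dimension at most $2m$. So evaluation at $\zeta$ has real rank at most $2m$ at every point of $\mathcal M_V$.

Let $J_0,\dots,J_{2m}\in\mathcal A$ be tangent to $\mathcal M_V$ at one point. We have just shown that $J_0(\zeta),\dots,J_{2m}(\zeta)$ are linearly dependent for every $\zeta\in\mathbb T$. The minors of order $2m+1$ of the matrix with these columns are holomorphic in $\zeta$ and vanish on $\mathbb T$. So they vanish at $\zeta=0$.

The image of the tangent space under $d\operatorname{ev}$ therefore spans a complex space of dimension at most $2m$. By Lemma 4.1 this image has real dimension $4m$, so it is itself a complex subspace. A $C^1$ submanifold with complex tangent spaces is a complex submanifold. Thus $\mathcal M_V$ is a complex manifold of dimension $2m$ on which $\operatorname{ev}$ is holomorphic.

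*This manifold is $T^*V\setminus0$.* Consider the holomorphic map
$$\Theta:\mathcal M_V\to T^*V\setminus0,\qquad(\varphi,\psi)\mapsto\big(\varphi(0),\ \psi(0)|_{T_{\varphi(0)}V}\big).$$
Suppose that $(\varphi_1,\psi_1)$ and $(\varphi_2,\psi_2)$ have the same image, with constants $c_1\le c_2$. Let $F_1$ be the left inverse of $\varphi_1$ described above. Then $F_1\circ\varphi_2$ fixes $0$, and its derivative there is $\psi_1(0)\bullet\varphi_2'(0)/c_1=c_2/c_1$. By the Schwarz lemma, $c_1=c_2$ and $F_1\circ\varphi_2=\mathrm{id}$. Hence $(\varphi_2-\varphi_1)\bullet\psi_1\equiv0$, and (L1) gives $\varphi_1=\varphi_2$ on $\mathbb T$. So $\Theta$ is injective.

The dimensions agree, so $\Theta$ is biholomorphic onto an open set. This set meets each connected fibre $T_z^*V\setminus0$ in the positive multiples of a nonempty compact set, which form a closed subset of the fibre. Hence $\Theta$ is onto.

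*Linearity.* Write $\operatorname{ev}\circ\,\Theta^{-1}(z,\xi)=(z,E_z\xi)$. The map $E_z$ is holomorphic and positively homogeneous of degree one. So it extends holomorphically across $0$ and is linear. It depends holomorphically on $z$, and $E_z\xi$ restricts to $\xi$ on $T_zV$.

Its transpose $P(z)$ is therefore a projection onto $T_zV$, and (9) holds at $\zeta=0$. Reparametrizing the geodesic gives (9) for all $\zeta$. ∎

### 4.3 The retraction

For $x\in\Omega$, consider the holomorphic vector field $X_x(z)=P(z)(x-z)$ on $V$. By (9), along every lifted geodesic in $V$,
$$\psi(\zeta)\bullet X_x(\varphi(\zeta))=\psi(\zeta)\bullet(x-\varphi(\zeta)).\tag{10}$$
The right side has exactly one zero, $\zeta=F(x)$, and this zero is simple.

Any two points of $V$ lie on a geodesic in $V$, so $X_x$ has at most one zero. Such a zero $z$ is nondegenerate. Indeed, for $0\ne v\in T_zV$, differentiating (10) along $\varphi_{z,v}$ at $\zeta=0$ shows that $DX_x(z)v\ne0$.

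Let $\Omega'$ be the set of $x\in\Omega$ for which $X_x$ has a zero, and call that zero $R(x)$. By the implicit function theorem, $\Omega'$ is open and $R:\Omega'\to V$ is holomorphic. Clearly $V\subset\Omega'$ and $R|_V=\mathrm{id}$.

The set $\Omega'$ is also closed in $\Omega$. Let $x_n\in\Omega'$ converge to $x\in\Omega$. Fix $a\in V$, and write $R(x_n)=\varphi_{a,v_n}(t_n)$ with unit vectors $v_n\in T_aV$ and $0\le t_n<1$. By (10), $t_n=F_n(x_n)$, where $F_n:\Omega\to\mathbb D$ is holomorphic and $F_n(a)=0$. Montel's theorem and the maximum principle give $\sup t_n<1$. So a subsequence of $R(x_n)$ converges in $V$, and its limit is a zero of $X_x$.

Hence $\Omega'=\Omega$, and $R$ is a retraction onto $V$.

Conversely, let $R$ be a retraction onto $V$, and let $\varphi$ be a geodesic through two points of $V$, with left inverse $F$. Then $F\circ R\circ\varphi$ fixes two points of $\mathbb D$, so it is the identity. Thus $R\circ\varphi$ is a geodesic in $V$ through those points.

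Finally, a relatively polynomially convex set with the polynomial extension property is totally geodesic by [KM19, §4]. It is therefore a retract. This proves Theorem C. ∎

## 5. Two examples, and what remains open

**A Carathéodory set without the extension property.** Such an example is requested in [KM26a]. Let
$$\Omega=\{z\in\mathbb C^3:\ |z_j|+|z_k|<1\text{ for }j\ne k\},$$
and let $V$ be the union of the three coordinate discs. The functions $\omega z_j+\omega'z_k$, with $j\ne k$ and $\omega,\omega'\in\mathbb T$, map $\Omega$ to $\mathbb D$. By the triangle inequality through $0$, they realize all Carathéodory distances of $V$. The function $z_1+z_2+z_3$ has norm $1$ on $V$. But each of its extensions has derivative $3/2$ at $0$ along the disc $\zeta\mapsto(\zeta,\zeta,\zeta)/2$, and so has norm at least $3/2$.

**A totally geodesic threefold.** The preprint [KM26b] states that every algebraic totally geodesic subset of a polydisc is a graph over a product of discs and Roman surfaces. We have not used that statement, and the following example shows that its list is incomplete. Let
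$$W=\Big\{(a_S)_{\emptyset\ne S\subset\{1,2,3\}}\in\mathbb H^7:\ a_S=\prod_{j\in S}a_{\{j\}}\Big\}.$$
The substitution $a_{\{j\}}=e^{i\pi u_j}$ identifies $W$ with $\Sigma=\{u\in\mathbb C^4:\sum u_j=1,\ \operatorname{Re}u_j>0\}$. The seven coordinates become the proper subset sums $u_S$, up to complementation, with values in the strip $0<\operatorname{Re}u_S<1$.

Join two given points of $\Sigma$ by a holomorphic disc $\varphi$, at parameters $0$ and $t>0$, with $t$ minimal. The boundary values $g$ of $\operatorname{Re}\varphi$ lie in the closed simplex. As $g$ ranges over all simplex-valued functions, the data $(\operatorname{Re}\varphi(0),\varphi(t)-\varphi(0))$ range over a convex set. Our data are not interior to it. Otherwise they would be attained by a disc staying at a positive distance from $\partial\Sigma$, and adding a small linear term would decrease $t$.

So $g$ maximizes $\int_{\mathbb T}\sum g_jh_j$ for some real affine functions $h_j$ of $(\zeta+t)/(\zeta-t)$, not all equal. Two distinct such functions agree at no more than two points of $\mathbb T$. Group together the indices with equal $h_j$. For each group $S$, the sum $\sum_{j\in S}g_j$ is almost everywhere the indicator of the set where that group's function is largest. These sets are nonempty finite unions of arcs, and no two of them interlace. Hence one of them is a single arc, up to a finite set. For that group, $\varphi_S$ maps $\mathbb D$ conformally onto the strip. So $W$ is totally geodesic.

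At the centre of $\Sigma$, the permutations of the vectors $(3,-1,-1,-1)$ and $(1,1,-1,-1)$ make each of the seven coordinates in turn the only dominant one. So $W$ is not a graph over a Carathéodory set in fewer variables. Nor is it the product of a disc and a surface, since any six of the forms $du_S$ have rank three.

We leave open the classification of extension sets in $\mathbb D^N$ for $N\ge4$, and the case of general strictly convex domains in dimension at least three.

## References

[Ag] J. Agler, On the representation of certain holomorphic functions defined on a polydisc, *Oper. Theory Adv. Appl.* 48 (1990), 47–66.

[AKM] J. Agler, Ł. Kosiński, J. E. McCarthy, Norm preserving extensions of holomorphic functions defined on varieties in $\mathbb C^n$, arXiv:2204.08517.

[ALY] J. Agler, Z. Lykova, N. Young, Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc, *Mem. Amer. Math. Soc.* 258 (2019), no. 1242.

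[AM03] J. Agler, J. E. McCarthy, Norm preserving extensions of holomorphic functions from subvarieties of the bidisk, *Ann. of Math.* 157 (2003), 289–312.

[AM05] J. Agler, J. E. McCarthy, Distinguished varieties, *Acta Math.* 194 (2005), 133–153.

[Gl] J. Globevnik, Perturbation by analytic discs along maximal real submanifolds of $\mathbb C^N$, *Math. Z.* 217 (1994), 287–316.

[GHW] K. Guo, H. Huang, K. Wang, Retracts in polydisk and analytic varieties with the $H^\infty$-extension property, *J. Geom. Anal.* 18 (2008), 148–171.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[KM19] Ł. Kosiński, J. E. McCarthy, Norm preserving extensions of bounded holomorphic functions, *Trans. Amer. Math. Soc.* 371 (2019), 7243–7257.

[KM20] Ł. Kosiński, J. E. McCarthy, Extensions of bounded holomorphic functions on the tridisk, *Rev. Mat. Iberoam.* 36 (2020), 791–816.

[KM26a] Ł. Kosiński, J. E. McCarthy, Carathéodory sets in the tridisk, *Rev. Mat. Iberoam.* 42 (2026), 393–404.

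[KM26b] Ł. Kosiński, J. E. McCarthy, Totally geodesic sets and Carathéodory geometry in the polydisk, arXiv:2611.28931.

[KW] Ł. Kosiński, T. Warszawski, Lempert theorem for strongly linearly convex domains, arXiv:1204.4434.

[KZ] Ł. Kosiński, W. Zwonek, Extension property and universal sets, arXiv:1906.06607.

[L81] L. Lempert, La métrique de Kobayashi et la représentation des domaines sur la boule, *Bull. Soc. Math. France* 109 (1981), 427–474.

[L84] L. Lempert, Intrinsic distances and holomorphic retracts, in *Complex Analysis and Applications '81*, Sofia, 1984, 341–364.

[LKMV] M. S. Livšic, N. Kravitsky, A. S. Markus, V. Vinnikov, *Theory of Commuting Nonselfadjoint Operators*, Kluwer, 1995.

[Ma19] K. Maciaszek, On polynomial extension property in $n$-disc, arXiv:1903.02766.

[Ma23] K. Maciaszek, Geometry of uniqueness varieties for a three-point Pick problem in $\mathbb D^3$, arXiv:2204.06612.

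[Ru] W. Rudin, *Function Theory in Polydiscs*, Benjamin, 1969.
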